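\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\bP{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\title[Invisible singularities without pseudo-isotopy]{Invisible singularities without \\ pseudo-isotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corr\^ea, Koll\'ar, Schreieder and Wang found morphisms from smooth projective varieties to $\bP^1$ that have singular fibers and yet are homotopic to differentiable fiber bundles. We give a short proof of their theorem, in which Cerf's pseudo-isotopy theorem is replaced by an explicit formula involving a figure-eight curve.
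\end{abstract}

\maketitle

\section{Introduction}

The problem of recognizing singular fibers by topological means goes back to Zariski's questions on equisingularity \cite{Z}. For a projective family over a disc with smooth total space, Fern\'andez de Bobadilla and Koll\'ar \cite{FdBK} conjectured that homotopy, and even integral homology, always detects them.

The homological form of this conjecture was disproved by Corr\^ea and Koll\'ar \cite{CK}, and the homotopical form by Schreieder and Wang \cite{SW}. The four authors then obtained the following stronger result \cite[Theorem 1]{CKSW}, of which we give a simpler proof.

\begin{theorem}\label{thm:main}
There exist a smooth complex projective variety $Y$ and a morphism $g\colon Y\to\bP^1$ with singular fibers such that:
\begin{enumerate}[(i)]
\item\label{main:1} $g$ is a homotopy fiber bundle, that is, $\bP^1$ is covered by open sets $U$ such that $g^{-1}(t)\hookrightarrow g^{-1}(U)$ is a homotopy equivalence for every $t\in U$;
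\item\label{main:2} every fiber of $g$ is a simply connected PL-manifold, and all fibers have the same homotopy type;
\item\label{main:3} for every neighborhood $U$ of the set of critical values, $g$ is homotopic to a locally trivial $C^\infty$-fiber bundle $\tilde g\colon Y\to\bP^1$ that equals $g$ outside $g^{-1}(U)$;
\item\label{main:4} $g$ is neither smooth nor a $C^0$-fiber bundle.
\end{enumerate}
\end{theorem}

The deepest part is item \ref{main:3}. In \cite[Proposition 14]{CKSW}, the h-cobordism theorem trivializes the family over a square in one direction, and Cerf's pseudo-isotopy theorem \cite{Cerf} corrects the trivialization in the other. We show that the second of these theorems is not needed.

The idea is as follows. Let $f$ be a homotopy fiber bundle over a disc, with simply connected fibers of high dimension. The h-cobordism theorem removes the critical points of $\re f$. By rotating, we remove those of $\re(e^{-i\phi}f)$ for all $\phi\in\R$, although the result need not be periodic in $\phi$. The normal vector of a figure-eight curve has total rotation zero, so we can let $\phi$ follow this vector without any periodicity. Adding a large multiple of the curve itself then gives a submersion on the product with a circle; see \eqref{eq:eight}. An elliptic curve supplies the circle, and a blow-up makes the fibers simply connected again.

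\begin{remark}
The threefold from which we start is due to \cite{CK}. Its global form, and the use of a blow-up to kill fundamental groups, are due to \cite{SW}. For the PL structure and for item \ref{main:4} we follow the approach of \cite{CKSW}. No result of these three papers is assumed.

The new ingredients are Steps 2--4 in the proof of Proposition \ref{prop:eight}, and item \ref{bl:4} of Lemma \ref{lem:blow-up}. They use only calculus on manifolds. The principle that a circle factor kills obstructions is known from the product formulas for Whitehead torsion \cite{KwS} and for pseudo-isotopies \cite{Hatcher}. Gaining rank by adding a fast loop is familiar from Thurston's corrugations and from convex integration \cite{Gromov}. None of these theories is used below.

Our example has dimension $11$. Theorem \ref{thm:main} does not prescribe the dimension, but \cite{CKSW} also shows that dimension $5$ is possible, and our method does not recover this refinement.
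\end{remark}

\subsection*{Outline of the paper}
Section \ref{sec:homology} describes the initial threefold. Section \ref{sec:eight} contains the figure-eight construction. In Section \ref{sec:proof} we study the blow-up of a graph and prove Theorem \ref{thm:main}.

Varieties are complex, and homology has integer coefficients. Given a map $f\colon X\to B$ and a point or subset $T$ of $B$, we write $X_T=f^{-1}(T)$.

\section{A homology fiber bundle with singular fibers}\label{sec:homology}

\subsection{Homology fiber bundles}
Let $f\colon X\to\bP^1$ be a surjective morphism from a smooth projective variety. By a \emph{small disc} we mean an open disc $D\subset\bP^1$ that is centered at a critical value $b$ and contains no other critical value. We use the standard fact that
\begin{equation}\label{eq:retract}
X_b\hookrightarrow X_D\quad\text{is a homotopy equivalence.}
\end{equation}
See \cite{Durfee} for discs of sufficiently small radius. By Ehresmann's lemma, the radius does not matter.

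\begin{defn}
We call $f$ a \emph{homology fiber bundle} if $H_*(X_D,X_t)=0$ for every small disc $D$ and every regular value $t\in D$.
\end{defn}

\subsection{The Corr\^ea--Koll\'ar threefold}
Let $S\to\bP^1$ be the family of plane cubics
\[
y^2z=x^3+(t^6-1)z^3,
\]
extended over $t=\infty$ by using the coordinates $1/t$ and $[x/t^2:y/t^3:z]$. The fibers over the sixth roots of unity are cuspidal, and all others are smooth. Near a cusp, set $z=1$. Then $t^6-1=y^2-x^3$ is a local coordinate on the base, and $x,y$ are local coordinates on $S$. In particular, $S$ is a smooth projective surface.

Let $\zeta=e^{2\pi i/6}$, and let $\gamma$ be the fiberwise automorphism $[x:y:z]\mapsto[\zeta^2x:-y:z]$ of $S$. Let $\tau$ be the translation by $1/6$ on the elliptic curve $E=\C/(\Z+i\Z)$. The pair $(\gamma,\tau)$ generates a free action of $\Z/6$, so we obtain a smooth projective threefold with a morphism
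\[
h\colon V=(S\times E)/\langle(\gamma,\tau)\rangle\longrightarrow\bP^1.
\]
It has six critical values. Near each critical point, $h=x^3+y^2$ in suitable analytic coordinates. Here and below, such a formula need not involve all the coordinates.

\begin{lemma}[cf.~{\cite[Example 4]{CK}, \cite[Theorem 3.2]{SW}}]\label{lem:V}
The morphism $h$ is a homology fiber bundle.
\end{lemma}

\begin{proof}
Let $D$ be a small disc with center $b$, and let $t\in D\setminus\{b\}$. The pair $(V_D,V_t)$ is the product of a circle with the mapping torus of $\gamma$ on $(S_D,S_t)$. By the Wang sequence, it suffices to show that $\gamma-1$ is invertible on $H_*(S_D,S_t)$.

By \eqref{eq:retract}, $S_D$ is homotopy equivalent to the cuspidal cubic $S_b$, which is homeomorphic to a $2$-sphere. The class of $S_t$ generates $H_2(S_D)$, since it has intersection number one with the section $[0:1:0]$. Hence $H_*(S_D,S_t)$ is concentrated in degree $2$, where it is $\gamma$-equivariantly isomorphic to $H_1(S_t)\cong\Z^2$. Now $\gamma$ multiplies the holomorphic form $dx/y$ on $S_t$ by $-\zeta^2=\zeta^{-1}$. Its eigenvalues on $H_1(S_t)$ are therefore $\zeta^{\pm1}$, and so $\gamma-1=\gamma^2$ is invertible.
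\end{proof}

\section{Fibrations over the plane}\label{sec:eight}

\begin{defn}
A $C^\infty$-map $M\to N$ has \emph{removable critical points} if it agrees, outside a compact subset of $M$, with a $C^\infty$-submersion $M\to N$.
\end{defn}

The purpose of this section is to prove the following.

\begin{proposition}\label{prop:eight}
Let $M$ be a manifold of real dimension at least $6$, and let $f\colon M\to\C$ be a proper $C^\infty$-map that is a submersion over $\C\setminus\{0\}$. Assume that $M$ and $M_t$ are simply connected and that $H_*(M,M_t)=0$, for all $t\neq0$. Then the map
\[
M\times S^1\longrightarrow\C,\qquad (x,\theta)\longmapsto f(x),
\]
has removable critical points.
\end{proposition}

We need Smale's theorem \cite{Smale} in its relative form; see \cite[Essay I, \S1]{KS}.

\begin{theorem}[h-cobordism theorem]\label{thm:h-cob}
Let $W$ be a compact smooth cobordism of dimension at least $6$ between manifolds with boundary $W_-$ and $W_+$, and let the rest of $\partial W$ be identified with the product cobordism $\partial W_-\times[-1,1]$. If $W$ and $W_\pm$ are simply connected and $H_*(W,W_\pm)=0$, then this identification extends to a diffeomorphism $W\cong W_-\times[-1,1]$ that takes $W_\pm$ to $W_-\times\{\pm1\}$.
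\end{theorem}

We also fix some cutoff functions. For $C>0$, let $\rho_C\colon\C\to[0,1]$ be a compactly supported $C^\infty$-function with $\rho_C(t)=1$ for $|t|\le C$ and $|d\rho_C|<1/C$ everywhere. Then
\begin{equation}\label{eq:cutoff}
t\longmapsto t+\rho_C(t)\,a\quad\text{is a submersion $\C\to\C$ for every $a\in\C$ with $|a|\le C$,}
\end{equation}
because its differential has distance less than $1$ from the identity.

\begin{proof}[Proof of Proposition \ref{prop:eight}]
We proceed in four steps.

\medskip
\textbf{Step 1.} There is a function $u\colon M\to\R$ without critical points that equals $\re f$ outside a compact set.
\smallskip

Let $W$ be the preimage of the square $|\re t|,|\im t|\le1$, and let $W_\pm$ be the preimages of its edges $\re t=\pm1$. Since $f$ is a fiber bundle over $\C\setminus\{0\}$, the inclusions $M_{\pm1}\subset W_\pm$ and $W\subset M$ are homotopy equivalences. Trivialize $f$ over the two horizontal edges. Theorem \ref{thm:h-cob} then gives an identification $W=W_-\times[-1,1]$ whose second coordinate $s$ equals $\re f$ on $\partial W$. Since $d(\re f)\neq0$ along $W_\pm$, it follows that $\partial_s\re f>0$ on all of $\partial W$.

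For each $m\in W_-$, we can thus choose a function $\eta_m(s)$ with compact support in $(-1,1)$ such that $\partial_s(\re f+\eta_m)>0$ on $\{m\}\times[-1,1]$. This inequality persists on $O_m\times[-1,1]$ for some neighborhood $O_m$ of $m$. Take $\eta_m=0$ if $m\in\partial W_-$, and take $O_m$ disjoint from $\partial W_-$ otherwise. A partition of unity on $W_-$ combines the $\eta_m$ into a function $\eta$ with compact support in the interior of $W$, such that $\partial_s(\re f+\eta)>0$ on $W$. Put $u=\re f+\eta$.

\medskip
\textbf{Step 2.} There are a compact set $K=\{|f|\le r\}$ with $r>0$ and a smooth family of maps $f_\phi\colon M\to\C$, $\phi\in\R$, such that $f_\phi=f$ outside $K$ and
\begin{equation}\label{eq:span}
df_\phi(T_xM)+\R\cdot ie^{i\phi}=\C\qquad\text{for all $x\in M$.}
\end{equation}

Choose $r$ such that $u=\re f$ outside $K$. Lift the vector field that generates the rotations $t\mapsto e^{-i\phi}t$ to $M\setminus M_0$, and multiply it by a function that vanishes near $M_0$ and equals $1$ outside $K$. The resulting vector field on $M$ preserves the proper function $|f|$, so its flow $\sigma_\phi$ exists for all $\phi\in\R$. Outside $K$ we have $f\circ\sigma_\phi=e^{-i\phi}f$, and hence $u\circ\sigma_\phi=\re(e^{-i\phi}f)$. Therefore
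\[
f_\phi=e^{i\phi}\bigl(u\circ\sigma_\phi+i\im(e^{-i\phi}f)\bigr)
\]
equals $f$ outside $K$. Condition \eqref{eq:span} holds because $\re(e^{-i\phi}f_\phi)=u\circ\sigma_\phi$ has no critical points.

\medskip
Now write $S^1=\R/2\pi\Z$ and consider the figure-eight curve
\[
\psi\colon S^1\longrightarrow\C,\qquad\psi(\theta)=\cos\theta+i\sin2\theta.
\]
The number $\psi'(\theta)/i=2\cos2\theta+i\sin\theta$ equals $2$ whenever it is real. It thus avoids $(-\infty,0]$, and its argument is a well-defined smooth function $\phi\colon S^1\to(-\pi,\pi)$. By construction, $\psi'(\theta)$ is a positive multiple of $ie^{i\phi(\theta)}$.

\medskip
\textbf{Step 3.} For $R\gg0$, the map
\begin{equation}\label{eq:eight}
F\colon M\times S^1\longrightarrow\C,\qquad F(x,\theta)=f_{\phi(\theta)}(x)+R\,\psi(\theta),
\end{equation}
is a submersion at every point of $K\times S^1$.
\smallskip

The image of $dF$ at $(x,\theta)$ is the image of the linear map
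\[
T_xM\oplus\R\longrightarrow\C,\qquad
(v,c)\longmapsto df_{\phi(\theta)}(v)+c\,\psi'(\theta)+\frac cR\,\frac{\partial}{\partial\theta}\bigl(f_{\phi(\theta)}(x)\bigr).
\]
Without the last term, this map is independent of $R$, and it is surjective by \eqref{eq:span}. The claim follows, since surjectivity is an open condition and $K\times S^1$ is compact.

\medskip
\textbf{Step 4.} Fix such an $R$, and let $C>\max(r,2R)$. Then
\[
\tilde f(x,\theta)=f_{\phi(\theta)}(x)+\rho_C(f(x))\,R\,\psi(\theta)
\]
is a submersion that equals $f(x)$ outside a compact set.
\smallskip

Near $K\times S^1$ we have $\tilde f=F$, and Step 3 applies. For $x\notin K$ we have $\tilde f(x,\theta)=f(x)+\rho_C(f(x))R\psi(\theta)$, which by \eqref{eq:cutoff} is already a submersion in the variable $x$. Finally, $\tilde f(x,\theta)=f(x)$ unless $x$ lies in the compact set $f^{-1}(\operatorname{supp}\rho_C)$.
\end{proof}

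\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Blowing up a graph}
Let $f\colon X\to\bP^1$ be a surjective morphism from a smooth projective variety. Embed $X$ with codimension $c\ge1$ in a simply connected smooth projective variety $P$, and let $\Gamma\subset P\times\bP^1$ be the graph of $f$. Consider
\[
\pi\colon X^+=\Bl_\Gamma(P\times\bP^1)\longrightarrow P\times\bP^1
\qquad\text{and}\qquad
f^+=\mathrm{pr}_2\circ\pi\colon X^+\longrightarrow\bP^1.
\]
The exceptional divisor $Z\subset X^+$ is a projective bundle over $\Gamma\cong X$. The first three items below are variants of statements in \cite[\S\S2--3]{SW} and \cite[\S4]{CKSW}.

\begin{lemma}\label{lem:blow-up}
Let $D$ be a small disc for $f$, and let $t\in D$ be a regular value.
\begin{enumerate}[(i)]
\item\label{bl:1} The maps $f$ and $f^+$ have the same critical values. Near each of its critical points, $f^+$ has the form $f(z)+y_1^2+y_2^2$, where $z$ is a system of coordinates at a critical point of $f$ and $y_1,y_2$ are further coordinates.
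\item\label{bl:2} $X^+_D$ and $X^+_t$ are simply connected.
\item\label{bl:3} If $f$ is a homology fiber bundle, then so is $f^+$.
\item\label{bl:4} If $f\colon X_D\to D$ has removable critical points, then so does $f^+\colon X^+_D\to D$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{bl:1} Outside $Z$, the map $f^+$ is a submersion. Choose local coordinates $(z,w_1,\dots,w_c)$ on $P$ with $X=\{w_1=\dots=w_c=0\}$, and a local coordinate $s$ on $\bP^1$. Put $w_0=s-f(z)$. Then $\Gamma=\{w_0=\dots=w_c=0\}$ and $f^+=f(z)+w_0$. In one standard chart of the blow-up, $w_0$ remains a coordinate, so $f^+$ is a submersion there. In each of the others, $f^+=f(z)+w_jw_0'$, where $w_j$ and $w_0'=w_0/w_j$ are coordinates. A linear change of coordinates turns $w_jw_0'$ into $y_1^2+y_2^2$.

\ref{bl:2} For $T=D$ and for $T=\{t\}$, the manifold $X^+_T$ is the blow-up of $P\times T$ along the submanifold $\Gamma_T$. In the second case this holds because $P\times\{t\}$ is transverse to $\Gamma$. Blowing up a submanifold does not change the fundamental group.

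\ref{bl:3} For both choices of $T$, excision shows that $\pi$ induces an isomorphism
\[
H_*(X^+_T,Z_T)\cong H_*(P\times T,\Gamma_T).
\]
The inclusions $P\times\{t\}\subset P\times D$ and $\Gamma_t\subset\Gamma_D$ are homology isomorphisms. So is $Z_t\subset Z_D$, by the projective bundle formula. Applying the five lemma twice, we find the same for $X^+_t\subset X^+_D$.

\ref{bl:4} Identify $D$ with $\C$ by a diffeomorphism. By assumption, $f+\delta$ is a submersion for some compactly supported $\delta\colon X_D\to\C$. Extend $\delta$ by zero to $X$, and then to a $C^\infty$-function on $P$. Choose $C>0$ such that $|\delta|\le C$ on $P$ and $|f|\le C$ on the support of $\delta|_X$. Define
\[
G\colon P\times\C\longrightarrow\C,\qquad G(p,s)=s+\rho_C(s)\,\delta(p).
\]
By \eqref{eq:cutoff}, $G$ is a submersion, so $G\circ\pi$ is a submersion outside $Z_D$. The restriction of $G$ to $\Gamma_D$ is the submersion $f+\delta$. Since $Z_D\to\Gamma_D$ is a fiber bundle, $G\circ\pi$ is also a submersion at the points of $Z_D$. It equals $f^+$ outside the compact set $\pi^{-1}(P\times\operatorname{supp}\rho_C)$.
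\end{proof}

\subsection{The local model}
The singularities of our example will be given by
\[
q\colon\C^6\longrightarrow\C,\qquad q(x,y)=x^3+y_1^2+\dots+y_5^2.
\]
For $\lambda\ge0$ we write $\lambda\cdot(x,y)=(\lambda^2x,\lambda^3y)$. This scaling multiplies $q$ by $\lambda^6$. We use three classical facts.
\begin{enumerate}[(a)]
\item\label{fact:a} We have $H_5(q^{-1}(1))\cong\Z^2$, and the link $L=q^{-1}(0)\cap S^{11}$ is a homotopy $9$-sphere; see \cite[Satz 1]{Brieskorn} and \cite[\S\S8--9]{Milnor}.
\item\label{fact:b} A closed PL-manifold that is homotopy equivalent to $S^n$, $n\ge6$, is PL-homeomorphic to $S^n$. This is Smale's Poincar\'e theorem; see \cite{RS}.
\item\label{fact:c} A manifold that has an atlas with locally subanalytic transition maps is locally subanalytically homeomorphic to a PL-manifold \cite{SY}. Here a map is called locally subanalytic if its graph is.
\end{enumerate}

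\subsection{The example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Embed the threefold $V$ of Section \ref{sec:homology} in $\bP^7$ and form $h^+\colon V^+\to\bP^1$. Put
\[
X=V^+\times E,\qquad f=h^+\circ\mathrm{pr}_1\colon X\longrightarrow\bP^1.
\]
Embed $X$ in the simply connected variety $V^+\times\bP^2$, and define
\[
Y=X^+,\qquad g=f^+\colon Y\longrightarrow\bP^1.
\]
By Lemmas \ref{lem:V} and \ref{lem:blow-up} and the K\"unneth formula, $h^+$, $f$ and $g$ are homology fiber bundles with the same six critical values as $h$. By Lemma \ref{lem:blow-up}\ref{bl:1}, each critical point of $g$ is the center of a chart in $\C^6\times\C^5$ on which $g(x,y,z)=q(x,y)$. In particular, $g$ has singular fibers and is not smooth.

\medskip
\emph{Item \ref{main:1}.} Over a disc without critical values, $g$ is a trivial fiber bundle. Let $D$ be a small disc with center $b$. For $t\in D\setminus\{b\}$, the inclusion $Y_t\subset Y_D$ is a homology isomorphism between manifolds that are simply connected by Lemma \ref{lem:blow-up}\ref{bl:2}. It is a homotopy equivalence by Whitehead's theorem. For $t=b$ we use \eqref{eq:retract}.

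\medskip
\emph{Item \ref{main:2}.} By item \ref{main:1} and the connectedness of $\bP^1$, all fibers are homotopy equivalent, and hence all are simply connected. By \ref{fact:a}, \ref{fact:b} and \ref{fact:c}, applied to the compact real analytic manifold $L$, there is a subanalytic homeomorphism $\alpha\colon S^9\to L$. It extends to a subanalytic homeomorphism
\[
\R^{10}\longrightarrow q^{-1}(0),\qquad \lambda v\longmapsto\lambda\cdot\alpha(v)\qquad(\lambda\ge0,\ v\in S^9).
\]
Near each of its points, a fiber of $g$ is either smooth or analytically isomorphic to an open subset of $q^{-1}(0)\times\C^5$. It therefore has an atlas of locally subanalytic charts, and it is a PL-manifold by \ref{fact:c}.

\medskip
\emph{Item \ref{main:3}.} Choose pairwise disjoint small discs in $U$, one around each critical value. Let $D$ be one of them, and identify it with $\C$ by a diffeomorphism that sends the center to $0$. By items \ref{bl:2} and \ref{bl:3} of Lemma \ref{lem:blow-up}, Proposition \ref{prop:eight} applies to $V^+_D\to D$. Since $E$ is diffeomorphic to $S^1\times S^1$, the map $X_D=V^+_D\times E\to D$ has removable critical points. By Lemma \ref{lem:blow-up}\ref{bl:4}, so does $Y_D\to D$.

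We can thus change $g$ on a compact subset of each $Y_D$ to obtain a submersion $\tilde g\colon Y\to\bP^1$ with $\tilde g(Y_D)\subset D$. Linear interpolation in each $D\cong\C$ gives a homotopy from $g$ to $\tilde g$. As $Y$ is compact, $\tilde g$ is a locally trivial $C^\infty$-fiber bundle by Ehresmann's lemma.

\medskip
\emph{Item \ref{main:4}.} Suppose that $g$ is a $C^0$-fiber bundle. Let $B\subset\C^6\times\C^5$ be a chart as above, centered at a critical point. Since the fibers are manifolds, local triviality gives a neighborhood $B'\subset B$ of the origin whose nonempty intersections with the fibers are contractible. By \ref{fact:a}, there is a $5$-cycle $\beta$ in $q^{-1}(1)$ that is not a boundary. For small $\lambda>0$, the cycle $(\lambda\cdot\beta)\times\{0\}$ lies in $B'\cap g^{-1}(\lambda^6)$. It is a boundary there, and hence in $q^{-1}(\lambda^6)\times\C^5$. Projecting to the first factor and scaling back, we find that $\beta$ is a boundary in $q^{-1}(1)$, a contradiction.
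\end{proof}

\end{document}
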